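\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The Reach of Local Realism Tests in $P \to VV$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Decay angles can refute only restricted classes of local hidden
variable models. We determine how far the refutation extends in
$P\to VV\to(PP)(PP)$. For hidden decay distributions with multipoles up
to any order $L$ we derive an inequality whose tolerance to background
has the optimal order $1/L^2$. For $L=4,5$ the critical azimuthal
visibility in $\eta_c$ decay is exactly $2\sqrt2-2$. Without a cutoff,
a local model with moduli of continuity $\omega_1,\omega_2$ reproduces
$\eta_c\to VV$, or a generic $B\to VV$ decay, if and only if
$\int_0 h\,dh/\omega_1(h)\omega_2(h)$ converges. The helicity amplitudes
which exclude all Lipschitz models are classified, and they include
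those of $B^0\to\phi K^{*0}$.}
\end{abstract}

\maketitle

\section{Introduction}

Whether the correlations of quantum mechanics (QM) can arise from
properties carried by each particle separately has been asked since the
work of Einstein, Podolsky and Rosen \cite{EPR}. Bell \cite{Bell}, and
later Clauser and Horne (CH) \cite{CH}, turned the question into
inequalities for local hidden variable theories. Experiments at low
energy have by now violated such inequalities with the main loopholes
closed \cite{free}.

In particle physics the decay itself has to serve as the polarimeter, as
T\"ornqvist proposed for $\Lambda\bar\Lambda$ pairs \cite{Tornqvist}. Li
and Qiao \cite{LQ} carried this idea over to vector mesons. They showed
that the angle between the decay planes in $\eta_c\to VV\to(PP)(PP)$
violates the CH inequality, provided the efficiency exceeds $82.8\%$ and
the fraction of space-like separated decays exceeds $2-\sqrt2$. For
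$B^0\to\phi K^{*0}$ they found the azimuthal correlation to be
suppressed. Bell operators were later evaluated on states reconstructed,
within QM, from measured helicity amplitudes \cite{Fabbrichesi}.

All such tests meet the same obstacle. Let $W(n,m)$ be the joint density
of the two decay directions. A local model is a representation
\begin{equation}
W(n,m)=\int f_\lambda(n)\,g_\lambda(m)\,d\rho(\lambda)\;, \label{lhv}
\end{equation}
where $\rho$ is a probability measure and the responses
$f_\lambda,g_\lambda$ are probability densities. If delta functions are
admitted, (\ref{lhv}) always has a solution \cite{Kasday,Abel,Bechtle}.
The real problem is therefore to find which responses can be excluded.

Ref.~\cite{LQ} in effect bounds their height. Recent proposals identify
the hidden variable with a classical spin vector \cite{ACM,Pei}, or
assume that event acceptance is noncontextual \cite{Fucci}. Closest to
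the present work is that of {\AA}sljung and Grabarczyk \cite{AG}, who
leave $\lambda$ arbitrary and restrict the responses to spherical
harmonics with $\ell\le L$. They give witnesses for $L=1$ and $L=2$.
They also exclude analytic responses in principle, when $W(n,n)$
vanishes exactly for all $n$.

In this work we go further in three respects. First, we obtain a
noise-tolerant inequality for every $L$, with the best possible scaling
in $L$. Second, we drop both the cutoff and analyticity, and find the
exact regularity at which local models become possible. Third, we
determine all helicity amplitudes for which Lipschitz models fail. To
our knowledge these results are new. None of them assumes anything about
the nature of $\lambda$ or the spin analyzing power.

Section II treats the decay of $\eta_c$ and derives the inequalities.
Section III extends the analysis to arbitrary amplitudes and applies it
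to $B$ decays. Section IV collects the conclusions and their
limitations.

\section{The strong decay $\eta_c\to VV$}

\subsection{The quantum prediction}

Let $n$ and $m$ be the unit decay directions in the rest frames of $V_1$
and $V_2$. Their polar angles $\theta_{1,2}$ are the helicity angles,
and their azimuths $\varphi_{1,2}$ are taken about the common line of
flight. We write $c_i=\cos\theta_i$, $s_i=\sin\theta_i$,
$\varphi=\varphi_2-\varphi_1$, and refer densities to $d\Omega/4\pi$.
For a spinless parent with helicity amplitudes normalized by
$|A_0|^2+|A_+|^2+|A_-|^2=1$, the standard distribution (see, e.g.,
\cite{LQ}) is
\begin{align}
W&=9|M|^2\;,\qquad M=A_0c_1c_2-T(\varphi)s_1s_2\;, \label{W}\\
T(\varphi)&=\tfrac12\,(A_+e^{i\varphi}+A_-e^{-i\varphi})\;.\nonumber
\end{align}
For $\eta_c$, parity gives $A_0=0$ and $A_+=-A_-$, so that
\begin{equation}
W_{\eta_c}=\tfrac92\,s_1^2s_2^2\sin^2\varphi\;. \label{Weta}
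\end{equation}
The angle $x=2\varphi$ then has the density
\begin{equation}
w(x)=1-v\cos x \label{w}
\end{equation}
with respect to $dx/2\pi$, where the visibility is $v=1$. A flat
background or a symmetric smearing of $\varphi$ lowers $v$.

The probability used in \cite{LQ} is $w/4$. The CH inequality thus
applies to models whose azimuthal responses never exceed twice their
mean. We do not make this assumption.

\subsection{An inequality for every multipole order}

We say that a model has cutoff $L$ if its responses contain only
$\ell\le L$, and put $N=\lfloor L/2\rfloor\ge1$. Integrate each response
over its polar angle and average it over $\varphi_i$ and
$\varphi_i+\pi$. This gives nonnegative trigonometric polynomials
$p_\lambda(x)$ and $q_\lambda(x')$ of degree at most $N$ and mean one,
in the variables $x=2\varphi_1$, $x'=2\varphi_2$. Every such polynomial
occurs, since $s_1^{2N}p(2\varphi_1)$ has cutoff $2N$. Define
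\begin{equation}
K(x,x')=\int p_\lambda(x)\,q_\lambda(x')\,d\rho(\lambda)\;. \label{K}
\end{equation}
With $\langle\cdot\rangle$ the mean over $x$, the model predicts
$w(z)=\langle K(x,x+z)\rangle$.

We now continue the angles to complex values. Let $y$ be real and
$z_\pm=x\pm iy/2$. Since $p$ is real on the real axis,
$|p(z_-)|=|p(z_+)|$, and hence
\begin{equation}
|p(z_-)\,q(z_+)|=|(pq)(z_+)|\;. \label{key}
\end{equation}
This is the step that uses factorization. The product $pq$ is
nonnegative and has degree at most $2N$. By the Fej\'er--Riesz theorem
\cite{Fejer} it equals $H(z)\overline{H(\bar z)}$ for some
$H(z)=\sum_{|j|\le N}H_je^{ijz}$. A growth estimate of a familiar kind
\cite{Boas} follows:
\begin{align*}
\langle|(pq)(z_+)|\rangle
&\le\tfrac12\langle|H(z_+)|^2+|H(z_-)|^2\rangle\\
&=\sum_j|H_j|^2\cosh jy\le\langle pq\rangle\cosh Ny\;.
\end{align*}
Integrating over $\lambda$, we obtain
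\begin{equation}
\langle|K(z_-,z_+)|\rangle\le\langle K(x,x)\rangle\cosh Ny\;.
\label{master}
\end{equation}
The normalization of $p$ and $q$ has not been used.

Comparison of Fourier coefficients shows that
$\langle K(z_-,z_+)\rangle=w(iy)$. Therefore
$\mathrm{Re}\,w(iy)+w(0)\cosh Ny\ge0$. In terms of $C_k$, the average of
$\cos2k\varphi$ over the events, this reads
\begin{equation}
1+\cosh Ny+2\sum_{k=1}^N(\cosh ky+\cosh Ny)\,C_k\ge0\;. \label{bellN}
\end{equation}
Only measured moments appear here, and $y$ is a free parameter.

The distribution (\ref{w}) has $C_1=-v/2$ and $C_k=0$ for $k\ge2$. It
violates (\ref{bellN}) when
\begin{equation}
v>\frac{1+\cosh Ny}{\cosh y+\cosh Ny}\;, \label{vy}
\end{equation}
and the right hand side is below one for all $N$ and all $y\ne0$.

Let $v_N$ be the largest $v$ for which a model with cutoff $L$ gives the
azimuthal distribution (\ref{w}). An upper bound on $v_N$ follows from
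(\ref{vy}) with $y=2.4/N$ and $\cosh y-1\ge y^2/2$. For a lower bound
take $q=1-\cos x$ and Fej\'er's polynomial \cite{Fejer}
\[
p(x)\propto\Big|\sum_{j=0}^N\sin\frac{(j+1)\pi}{N+2}\,e^{ijx}\Big|^2\;,
\]
for which $\langle p\cos x\rangle=\cos[\pi/(N+2)]$. This pair gives
(\ref{w}) with that visibility. Together,
\begin{equation}
\frac1{1+2.28N^2}\le1-v_N\le1-\cos\frac\pi{N+2}\;. \label{vN}
\end{equation}
Both sides are of order $1/N^2$. For $N=1$, letting $y\to\infty$ in
(\ref{vy}) gives $v_1=1/2$, which is the level treated in \cite{AG}. For
$N=3$ and $4$, the choices $\cosh y=1.35$ and $1.2$ give $v_3<0.951$ and
$v_4<0.973$.

The case $N=2$ can be solved exactly. By the Fej\'er--Riesz theorem, $p$
and $q$ are then sums of squares of real polynomials of degree one. An
inequality bilinear in $p$ and $q$ need only be checked for
\[
p=[a+2b\cos x]^2\;,\qquad q=[a'+2b'\cos(x-\chi)]^2\;.
\]
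This pair contributes $Z=(a^2+2b^2)(a'^2+2b'^2)$ to the normalization,
$Z_1=4aba'b'\cos\chi$ to $C_1$, and $Z_2=b^2b'^2\cos2\chi$ to $C_2$.
With $D=|a'b+ab'e^{i\chi}|^2$, direct expansion gives
\begin{equation}
Z+(1+\sqrt2)Z_1+4Z_2=(aa'+2\sqrt2\,bb'\cos\chi)^2+2D\;. \label{sos}
\end{equation}
Hence every model with $L\le5$ obeys
\begin{equation}
1+(1+\sqrt2)\,C_1+4\,C_2\ge0\;. \label{bell2}
\end{equation}

The right hand side of (\ref{sos}) vanishes for $a=a'$, $b=b'$,
$a^2=2\sqrt2\,b^2$, $\chi=\pi$, where $Z_2>0$. It also vanishes for
$a=a'=0$, $\chi=\pi/2$, where $Z_2<0$. Neither choice produces sine
terms in $w$. A mixture of the two with $C_2=0$ therefore has the form
(\ref{w}) and saturates (\ref{bell2}), so that
\begin{equation}
v_2=2\sqrt2-2\approx0.828\;.
\end{equation}
For $v=1$ the observable in (\ref{bell2}) has mean $-0.207$ and variance
$4.63$ per event. About $2.7\times10^3$ ideal events thus give a
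violation by five standard deviations.

The time-like events can also be allowed for, by the local fraction
argument of Refs.~\cite{EPR2,BKP}. Suppose that only the space-like
fraction $\beta$ obeys (\ref{lhv}), and that the other events are
arbitrary. Then
\begin{equation}
1-v=w(0)\ge\beta\,\delta_N\;,\qquad\delta_N=\min\langle pq\rangle\;.
\label{beta}
\end{equation}
The minimum runs over a compact set of normalized polynomials, and a
product of two of them cannot vanish identically. So $\delta_N>0$, and
the ideal distribution violates (\ref{beta}) for every $L$ and every
$\beta>0$. For $N=2$ we have $\langle pq\rangle=Z+2Z_1+2Z_2$ and
\begin{align*}
9\langle pq\rangle-Z={}&2(2aa'+5bb'\cos\chi)^2+16D\\
&+14\,b^2b'^2\sin^2\chi\;,
\end{align*}
whence $\delta_2\ge1/9$. With $\beta=0.729$ for $\eta_c\to\phi\phi$
\cite{LQ}, a visibility above $0.919$ excludes all models with $L\le5$,
whatever happens in the time-like events.

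\subsection{The exact limit of the test}

We next remove the cutoff. A modulus is a continuous, concave, strictly
increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Put
\[
\|f\|_\omega=\sup|f|+\sup_{n\ne n'}\frac{|f(n)-f(n')|}{\omega(|n-n'|)}\;.
\]
A model is of class $(\omega_1,\omega_2)$ if
\begin{equation}
\Lambda=\int\|f_\lambda\|_{\omega_1}\|g_\lambda\|_{\omega_2}\,
d\rho(\lambda)<\infty\;. \label{class}
\end{equation}
The Lipschitz class is $\omega_1(h)=\omega_2(h)=h$. It contains the
models of every finite cutoff. It also contains responses which have
corners or vanish on open sets. The decisive quantity will be
\begin{equation}
I=\int_0^1\frac{h\,dh}{\omega_1(h)\,\omega_2(h)}\;. \label{I}
\end{equation}

Our argument starts from vanishing probabilities, as does Hardy's
\cite{Hardy}, and from the quadratic behavior at the minimum, as does
Bell's \cite{Bell}. It differs in adding up contributions from many
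angular scales.

Fix $h_0>0$ and define $h_k$ by $\omega_1(h_k)=2^{-k}\omega_1(h_0)$.
Choose directions $n_*,m_*,n_k,m_k$ with $|n_k-n_*|\le h_k$ and
$|m_k-m_*|\le h_k$. For a given $\lambda$, let $f_*,g_*,f_k,g_k$ be the
responses in these directions. We have
$g_k\le g_*+\|g\|_{\omega_2}\omega_2(h_k)$. Writing $u_+=\max(u,0)$ and
using $(f_*-2f_k)_+\le f_*$, we find
\[
f_*g_k-2f_kg_k-f_*g_*\le\|g\|_{\omega_2}\omega_2(h_k)\,(f_*-2f_k)_+\;.
\]
Let $d_k=\|f\|_{\omega_1}\omega_1(h_k)$. From $f_k\ge0$ and
$f_k\ge f_*-d_k$ it follows that
\[
(f_*-2f_k)_+\le d_k\,\Delta(f_*/d_k)\;,\quad
\Delta(r)=[\min(r,2-r)]_+\;.
\]

The numbers $f_*/d_k$ double at each step. A complete doubling sequence
of positive numbers has exactly one member $r$ in $[1,2)$, and $\Delta$
sums over it to $(2-r)+r/2+r/4+\cdots=2$. Thus
$\sum_k\Delta(f_*/d_k)\le2$. Integration over $\lambda$ gives, for any
number of terms,
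\begin{equation}
\sum_k\frac{W(n_*,m_k)-2W(n_k,m_k)-W(n_*,m_*)}
{\omega_1(h_k)\,\omega_2(h_k)}\le2\Lambda\;. \label{multi}
\end{equation}

For (\ref{Weta}), take $h_0=1$ and place all directions on the equator,
with $n_*,m_*$ at azimuth $0$ and $n_k,m_k$ at azimuth $h_k$. The two
subtracted terms vanish, and $W(n_*,m_k)=\frac92\sin^2h_k\ge h_k^2$.
Hence $\sum_k\psi(h_k)\le2\Lambda$, where $\psi=r_1r_2$ and
$r_i(h)=h/\omega_i(h)$. By concavity the $r_i$ are nondecreasing. Since
$dh/h=d\ln\omega_1+d\ln r_1$,
\begin{align}
I&=\int_0^1\psi\,d\ln\omega_1+\int_0^1r_2\,dr_1\nonumber\\
&\le\ln2\sum_k\psi(h_k)+\psi(1)\;. \label{Isum}
\end{align}
A model of class $(\omega_1,\omega_2)$ can therefore exist only if
$I<\infty$.

We now show that this condition is sufficient. The models of
Refs.~\cite{Larsson,Gisin} reproduce a sinusoidal correlation with
discontinuous responses. We use instead smooth responses oscillating at
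all scales, a continuous relative of the logarithmic-size nonnegative
factorization of the matrix $(i-j)^2$ \cite{Hrubes}.

Let $\mathcal C$ be the set of kernels $\int fg\,d\mu$ with $\mu$ a
positive measure, $f,g\ge0$ not necessarily normalized, and
$\int\|f\|_{\omega_1}\|g\|_{\omega_2}d\mu<\infty$. A normalized $W$ in
$\mathcal C$ has a model of class $(\omega_1,\omega_2)$. Indeed, the
integrals of $f$ and $g$ can be moved into $\mu$ without changing
(\ref{class}).

Take a smooth, even, $2\pi$-periodic function $F\ge0$, not identically
zero, supported in $[-1,1]$ modulo $2\pi$. The function
\[
\Phi(u)=\int_0^{2\pi}F(u+\vartheta)F(\pi+\vartheta)\,
\frac{d\vartheta}{2\pi}
\]
is even and bounded, and it vanishes for $|u|\le1$. So
$J=\int_0^\infty\Phi(u)u^{-3}du$ is finite and positive, and by scaling
$\int_0^\infty\Phi(ku)k^{-3}dk=Ju^2$. For real $X,Y$ with
$|X-Y|\le u_0$ this gives the identity
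\begin{align}
(X-Y)^2=\frac1J\int_{1/u_0}^\infty\frac{dk}{k^3}
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\;&F(kX+\vartheta)\nonumber\\
\times\,&F(kY+\pi+\vartheta)\;. \label{square}
\end{align}

Let $X(n)$ and $Y(m)$ be Lipschitz functions. Each factor in
(\ref{square}) is bounded, and changes by at most $C\min(1,kh)$ over a
distance $h$. Concavity gives $\min(1,kh)\le\omega(h)/\omega(1/k)$, so
its norm is at most $C'/\omega(1/k)$. The substitution $h=1/k$ then
bounds the integrated product of the norms by a multiple of
$\int_0^{u_0}h\,dh/\omega_1\omega_2$. Hence
\begin{equation}
[X(n)-Y(m)]^2\in\mathcal C\quad\text{if}\quad I<\infty\;. \label{inC}
\end{equation}

Finally, (\ref{Weta}) can be written as
\begin{align*}
W_{\eta_c}=\tfrac98s_1^2s_2^2\big[&(\cos2\varphi_1-\cos2\varphi_2)^2\\
&+(\sin2\varphi_1-\sin2\varphi_2)^2\big]\;.
\end{align*}
Apply (\ref{square}) to both squares with $u_0=2$. The responses have
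the form $s_1^2F(k\cos2\varphi_1+\vartheta)$, and so on. They are
bounded and have gradient at most $Ck$, including at the poles, so the
same estimate applies. We have proved the following.

{\it The $\eta_c\to VV\to(PP)(PP)$ distribution has a local model of
class $(\omega_1,\omega_2)$ if and only if $I<\infty$.}

In particular, all Lipschitz models are excluded, however large
$\Lambda$ is, while a model exists for every H\"older exponent below
one. If both moduli behave as $h\ln^\kappa(1/h)$ at small $h$, a model
exists exactly when $\kappa>1/2$. Each single response in
(\ref{square}) is smooth, so some condition on the average over
$\lambda$, such as (\ref{class}), is unavoidable.

\section{General amplitudes and the weak decay $B\to V_1V_2$}

We now allow arbitrary amplitudes in (\ref{W}). Two cases have Lipschitz
models, and we call them exceptional. If $A_+=A_-=0$, then $W$ is a
product. If $A_0=0$ and $|A_+|\ne|A_-|$, then after a shift of $\varphi$
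we have $W=\frac94s_1^2s_2^2(1-v\cos2\varphi)$ with $v=2|A_+A_-|<1$.
This is reproduced by the Fej\'er model of Section II\,B with $N$ large
enough. One applies a common random rotation, adds a uniform component
to adjust $v$, and multiplies each azimuthal response by $\frac32s_i^2$.

In every other case $W$ contains a copy of the $\eta_c$ correlation.
Choose the overall phase so that $A_0\ge0$. Since
$T(\varphi+\pi)=-T(\varphi)$, there is an azimuth at which $T$ is real
and nonnegative. If $A_0=0$, then $|A_+|=|A_-|$, and we choose an
azimuth at which $T$ vanishes. Shifting $\varphi_2$ so that this azimuth
is zero, we get $T=t\cos\varphi+\sigma\sin\varphi$ with $t\ge0$ and
$\sigma$ complex. Then
\begin{align}
M={}&A_0n_zm_z-t\,(n_xm_x+n_ym_y)\nonumber\\
&-\sigma\,(n_xm_y-n_ym_x)\;, \label{M}
\end{align}
and $|A_+|^2-|A_-|^2=4t\,\mathrm{Im}\,\sigma$. If $t>0$, put
\[
n(\alpha)=(\sin\alpha,0,\cos\alpha)\;,\quad
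\tilde m(\alpha)=(A_0\cos\alpha,0,t\sin\alpha)\;,
\]
and $\gamma=A_0t$. If $t=0$, put
$n(\alpha)=\tilde m(\alpha)=(\cos\alpha,\sin\alpha,0)$ and
$\gamma=|\sigma|$. In both cases $\gamma>0$, and $R=|\tilde m|^2$ lies
in $(0,1]$. With $m=\tilde m/\sqrt R$, Eq.~(\ref{M}) gives
\begin{equation}
W\big(n(\alpha),m(\alpha')\big)=
\frac{9\gamma^2\sin^2(\alpha'-\alpha)}{R(\alpha')}\;. \label{circles}
\end{equation}

Insert in (\ref{multi}) the points $\alpha=0$ and $\alpha=\eta h_k$ of
these two great circles, with $\eta>0$ small enough to meet the distance
conditions. The subtracted terms vanish, and $W(n_*,m_k)$ is at least a
constant times $h_k^2$. By (\ref{Isum}), no model of class
$(\omega_1,\omega_2)$ exists when $I=\infty$.

The exclusion of analytic responses \cite{AG} extends to these
amplitudes as well, with no condition on $\Lambda$. For almost every
$\lambda$ the product $f(n(\alpha))g(m(\alpha))$ vanishes for all
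$\alpha$. One analytic factor then vanishes on its whole circle, which
contradicts (\ref{circles}).

Next add an isotropic background, $W_\epsilon=(1-\epsilon)W+\epsilon$,
and suppose that $W_\epsilon$ has a model with cutoff $L$. As
$W_\epsilon$ is even in $n$ and in $m$, we may replace the responses by
their even parts, which extend to homogeneous polynomials of degree
$2N$. Their values at $n(\alpha)$ and $\tilde m(\alpha')$ are
nonnegative trigonometric polynomials of degree at most $N$ in
$x=2\alpha$ and $x'=2\alpha'$. So (\ref{master}) holds for
\[
K=R^{N-1}\Big[9(1-\epsilon)\gamma^2\sin^2\frac{x'-x}2+\epsilon R\Big]\;,
\]
where $R$, regarded as a function of $x'$, has the form
$R_0+R_1\cos x'$.

Take $y=1/N$. Then $|R(z_+)|\le2$ and
$\mathrm{Re}\,R(z_+)\ge(1-C/N^2)R(x)$, so that
$|R(z_+)|^{N-1}\ge\frac12R(x)^{N-1}$ for large $N$. After division by
$\langle R^{N-1}\rangle$, inequality (\ref{master}) yields
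\[
\frac12\Big[\frac{9(1-\epsilon)\gamma^2}{4N^2}-2\epsilon\Big]
\le\epsilon\cosh1\;.
\]
Thus $\epsilon\ge c/L^2$, with $c>0$ depending only on the amplitudes.
Small $L$ are covered by decreasing $c$, since the classes are nested.

This order cannot be improved. Smear the delta functions of Kasday's
model \cite{Kasday} with the normalized Jackson kernel proportional to
$[\sin(j\Theta/2)/\sin(\Theta/2)]^6$, where $\Theta$ is the angle to the
hidden direction and $j=\lfloor L/3\rfloor+1$. The kernel has cutoff
$L$, and its mean of $\Theta^2$ is $O(L^{-2})$. It therefore multiplies
$\ell=2$ harmonics by a factor $1-O(L^{-2})$. Now $W_\epsilon$ contains
only $\ell=0,2$ in each direction. Dividing its $\ell=2$ parts by this
factor changes it by $O(L^{-2})$, so the result is nonnegative once
$\epsilon\ge C/L^2$. Used as the density of the two hidden directions,
it reproduces $W_\epsilon$ exactly.

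It remains to construct a model when $I<\infty$. We do so for generic
amplitudes, meaning $A_0\ne0$ and $|A_+|\ne|A_-|$, so that
$t\,\mathrm{Im}\,\sigma\ne0$.

Two properties of $\mathcal C$ are needed. First, it is closed under
sums and products, because
$\|ff'\|_\omega\le\|f\|_\omega\|f'\|_\omega$. Second, it contains every
smooth, strictly positive $U(n,m)$. To see this, let $\nabla^2$ be the
Laplacian on the sphere and let $G$ be the kernel of
$(1-\tau\nabla^2)^{-2}$. It is nonnegative, being a mixture of heat
kernels. It is Lipschitz, because
$|\partial_\Theta P_\ell(\cos\Theta)|\le\ell$ and
$\sum_\ell\ell(2\ell+1)[1+\tau\ell(\ell+1)]^{-2}$ converges. For small
$\tau>0$ the function
$U_\tau=(1-\tau\nabla_n^2)^2(1-\tau\nabla_m^2)^2U$ is still positive,
and
\[
U(n,m)=\int G(n,n')\,G(m,m')\,U_\tau(n',m')\,dn'dm'
\]
is the required representation.

In the region $c_1s_2\ne0$ introduce the plane vectors
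\begin{align*}
e&=(\cos\varphi_2,\sin\varphi_2)\;,&
\xi(n)&=(n_x,n_y)/n_z\;,\\
e'&=(\sin\varphi_2,-\cos\varphi_2)\;,&
\zeta(m)&=(A_0/t)\cot\theta_2\;e\;.
\end{align*}
Then $M=-c_1s_2\,(te+\sigma e')\cdot(\xi-\zeta)$. Hence
$W=(\xi-\zeta)^TQ\,(\xi-\zeta)$ with a smooth real matrix $Q\ge0$. Its
determinant is $(9c_1^2s_2^2\,t\,\mathrm{Im}\,\sigma)^2$, so $Q$ is
positive definite.

Let $Q_0$ be its value at a given point, and put
$b_j=Q_0^{1/2}(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)^T$ for $j=1,2,3$.
The matrices $b_jb_j^T$ form a basis of the symmetric matrices. So
$Q=\sum_jU_jb_jb_j^T$ with smooth coefficients $U_j$, all equal to $2/3$
at the given point. Near that point,
\begin{equation}
W=\sum_{j=1}^3U_j\,[\,b_j\cdot\xi(n)-b_j\cdot\zeta(m)\,]^2\;,
\qquad U_j>0\;. \label{local}
\end{equation}
The region $s_1c_2\ne0$ is treated in the same way with the mesons
exchanged. At the remaining points either $c_1=c_2=0$ or $s_1=s_2=0$,
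and there $W$ equals $9|T|^2>0$ or $9A_0^2>0$.

Every point thus has a neighborhood in which $W$ is strictly positive or
has the form (\ref{local}). Choose a finite smooth partition of unity
$\{\chi_i\}$ on the sphere, so fine that each $\chi_i(n)\chi_l(m)$ is
supported in one such neighborhood. Away from this support, continue the
positive functions as smooth positive functions, and $b_j\cdot\xi$,
$b_j\cdot\zeta$ as Lipschitz functions. By (\ref{inC}) and the two
properties above, each $\chi_i\chi_lW$ lies in $\mathcal C$, and so does
their sum $W$. This completes the proof of our main result.

{\it The distribution (\ref{W}) has a Lipschitz local model if and only
if the amplitudes are exceptional. For all other amplitudes, every class
with $I=\infty$ is excluded, and the least isotropic background which
permits a model with cutoff $L\ge2$ lies between $c/L^2$ and $C/L^2$.
For $\eta_c$ and for generic amplitudes, every class with $I<\infty$
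contains a model.}

As an example, take the central values for $B^0\to\phi K^{*0}$ quoted in
\cite{LQ}: $f_L=0.52$, $f_\parallel=0.26$, $f_\perp=0.22$,
$\phi_\parallel=2.34$ and $\phi_\perp=2.47$. They give $A_0=0.721$ and
\begin{align*}
|A_+|^2-|A_-|^2&=2\sqrt{f_\parallel f_\perp}
\cos(\phi_\parallel-\phi_\perp)=0.474\;,\\
2(\mathrm{Im}\,\sigma)^2&=f_\parallel\sin^2\phi_\parallel
+f_\perp\cos^2\phi_\perp=0.269\;,
\end{align*}
so that $t=0.323$. The amplitudes are generic. This decay therefore
excludes exactly the same classes $(\omega_1,\omega_2)$ as
$\eta_c\to VV$. The suppression seen in \cite{LQ} comes from integrating
over the polar angles, along which the correlation (\ref{circles}) lies.

The CH inequality itself is violated in these angles. Assume
$f,g\le3$, the largest value a spin-one state can give. Then $f/3$ and
$g/3$ lie in $[0,1]$. The joint probability is $P=W/9$, and the single
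probabilities along $\hat z$ both equal $A_0^2$. The CH inequality
\cite{CH} reads
\[
P(n,\hat z)+P(\hat z,m)+P(\hat z,\hat z)-P(n,m)-2A_0^2\le0\;.
\]
For $n=m=(\sin\theta,0,\cos\theta)$, Eq.~(\ref{M}) turns the left hand
side into $2A_0t\sin^2\theta-(A_0+t)^2\sin^4\theta$. Its maximum is
\begin{equation}
\Big(\frac{A_0t}{A_0+t}\Big)^2\;,
\end{equation}
which is positive for all generic amplitudes and equals $0.050$ for the
values above.

\section{Summary and Concluding Remarks}

We have studied which local models the decay angles in
$P\to VV\to(PP)(PP)$ can refute. Inequality (\ref{bellN}) tests models
of any multipole order with finitely many azimuthal moments, and its
tolerance $1/L^2$ is optimal up to a constant. Inequality (\ref{bell2})
gives the exact azimuthal threshold for $L=4,5$. Without a cutoff, the
boundary between refutable and irrefutable classes is the convergence of
the integral (\ref{I}). This boundary is the same for the strong decay
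of $\eta_c$ and for a generic weak decay of the $B$ meson.

The derivations of (\ref{master}), (\ref{sos}) and (\ref{multi}) do not
use the normalization of the responses. One may therefore include a
detection efficiency in $f_\lambda$ and $g_\lambda$, and no efficiency
threshold arises as long as the detected responses stay in the class
under test. For a cutoff this covers arbitrary losses that depend on
$\lambda$ but not on direction. For the Lipschitz class it also covers
losses that are uniformly Lipschitz in the direction.

Several limitations remain. Unrestricted local realism cannot be refuted
by these measurements. The bounded models tested by the CH inequality
may be discontinuous, so that test complements ours. For Lipschitz
models the violation of (\ref{multi}) grows only logarithmically with
the angular resolution, and an experiment will set a lower bound on
$\Lambda$. Except in (\ref{beta}), we have applied (\ref{lhv}) to the
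whole sample. This does not affect the conflict with QM, which for
narrow resonances predicts the same $W$ for the space-like events, but
it is an assumption in an experiment that cannot resolve the vertices.
Lastly, we have not found $v_N$ exactly for $N\ge3$. Nor have we decided
whether $I<\infty$ suffices when $A_0\ne0$ and $|A_+|=|A_-|\ne0$, as in
$\chi_{c0}\to VV$; for those amplitudes only its necessity is proved.

\end{document}
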